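# Phonon modes in the Frenkel–Kontorova chain: the localization length as a function of the energy splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study phonons of the strongly pinned Frenkel–Kontorova chain with golden-mean spacing, in static states whose energy per particle exceeds the ground state energy by a small amount $\delta$. Zhirov, Casati and Shepelyansky observed numerically that such states have exponentially localized modes. For random arrangements of their "bricks" we prove localization and determine the localization length $\ell$, up to constant factors, throughout the spectrum outside an arbitrarily small window. For most modes $\ell\asymp\log(1/\delta)$, and the largest value is of order $\log(1/\delta)\log\log(1/\delta)$.

We also prove that no ensemble of low-lying states localizes a typical mode on a scale shorter than $\log(1/\delta)$. The excluded window contains a resonance, at which $\ell$ exceeds a power of $1/\delta$ in every ensemble.

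## I. Introduction

In a chain with random impurities, the localization length is fixed by the strength of the impurities. A glass has no such parameter. Its Hamiltonian is homogeneous, the disorder is carried by a metastable state, and the natural measure of this disorder is the energy of the state above the ground state. This paper relates that energy to the localization length in the Frenkel–Kontorova (FK) chain.

The FK model is an elastic chain in a periodic potential. Its ground state (GS) was described by Aubry and Le Daeron [1]. When the potential is strong, the chain is pinned and has exponentially many static states [2]. Zhirov, Casati and Shepelyansky [3] found that at the golden mean the GS is built from a hierarchy of bricks of two kinds, with the composition rules
$$a_{k+1}=b_ka_kb_k,\qquad b_{k+1}=b_ka_kb_ka_kb_k. \tag{1}$$
Permuting large bricks gives configurational excitation states (CES) with an exponentially small energy splitting from the GS.

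Numerical and renormalization studies indicate that the phonons of the GS are critical [4,5]. For CES, the computations of Ref. [6] on a chain of 610 particles showed exponentially localized modes. The shortest localization length was close to the size of the largest surviving cell, while many other modes looked extended. On the rigorous side, localization is known for large classes of potentials generated by subshifts of finite type [7] and by Markov chains [8]. These theorems concern one fixed ensemble. They do not give the scale of localization as the ensemble approaches a quasiperiodic GS.

We find this scale for strong pinning. For independent random bricks of size $q\asymp\log(1/\delta)$ we prove
$$\ell(E)\asymp q\,\log\bigl(2+1/d(E)\bigr),$$
where $E=\omega^2$ and $d(E)$ is read off from the traces of three transfer matrices. The second factor is bounded for most modes and reaches $\log q$ at special frequencies. The law fails near one squared frequency $E_*$, at which the bricks are almost transparent. We then show that the lower bound $\ell\gtrsim\log(1/\delta)$ for typical modes, and the resonance at $E_*$, are common to all ensembles with splitting $\delta$. The precise statements are Theorems 1 and 2 in Sec. IV.

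## II. The model

The Hamiltonian is
$$\mathcal H=\sum_n\Bigl[\frac{P_n^2}{2}+\frac{(x_{n+1}-x_n)^2}{2}-K\cos x_n\Bigr],$$
and the mean spacing is $2\pi\nu$, with $\nu=(\sqrt5-1)/2$. Throughout, $K\ge K_0$, where $K_0$ is a large absolute constant. The letters $C,c$ denote positive constants, absolute unless stated otherwise. We write $f\asymp g$ if $cg\le f\le Cg$.

**Static states.** Write $x_n=2\pi m_n+u_n$ with integer $m_n$, and give the bond $(n,n+1)$ the letter $\sigma_n=m_{n+1}-m_n$. We consider states with $\sigma_n\in\{0,1\}$, so that neighbours occupy the same well or adjacent wells. The equilibrium equation is
$$K\sin u_n=u_{n+1}-2u_n+u_{n-1}+2\pi(\sigma_n-\sigma_{n-1}). \tag{2}$$
Put $V_n=K\cos u_n$, $\theta=5/K$ and $\varepsilon=2\pi^2/K$. The following is the standard anti-integrable construction [2].

**Lemma 1.** *For each $\sigma\in\{0,1\}^{\mathbb Z}$, Eq. (2) has a unique solution with $\sup|u_n|\le7/K$. It satisfies*
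$$V_n=K-\varepsilon(\sigma_n-\sigma_{n-1})^2+O(K^{-2}). \tag{3}$$
*If two sequences agree on the $j$ bonds on either side of site $n$, their values of $u_n$, and of $V_n$, differ by at most $\theta^j$. Reflecting $\sigma$ reflects $V$.*

*Proof.* Solve (2) for $u_n$ by taking the arcsine. This gives a contraction of the ball $\sup|u_n|\le7/K$ with constant $\theta$. Its $j$th iterate, started from zero, depends at site $n$ only on the stated bonds and has error at most $7\theta^j/K$. This gives the bound for $u_n$, and for $V_n$ because $|K\sin u|\le7$ on the ball. The first iterate gives (3). Finally, (2) is invariant under $\sigma_n\to\sigma_{-1-n}$, $u_n\to-u_{-n}$. ∎

The phonons obey
$$(H\psi)_n\equiv(2+V_n)\psi_n-\psi_{n+1}-\psi_{n-1}=E\psi_n,\qquad E=\omega^2. \tag{4}$$
The spectrum of $H$ lies in $[K-1,K+4]$, so all these states are metastable.

An *ensemble* is a shift-ergodic probability measure on $\{0,1\}^{\mathbb Z}$ in which the letter 1 has frequency $\nu$. Its *splitting* $\delta$ is its mean potential energy per particle minus the GS value $e_0$. We denote its density of states measure by $\mathcal N$. A "fraction of the modes" always refers to $\mathcal N$.

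**Ground states.** A recurrent GS has the form $y_n=Y(n\nu+t)$, where $Y$ is nondecreasing and $Y(t+1)=Y(t)+2\pi$ [1]. Hence $0\le y_{n+1}-y_n\le2\pi$, and so $|K\sin y_n|\le2\pi$. Minimality gives $K\cos y_n\ge-2$. Thus $y$ is one of the states of Lemma 1. Since $Y$ is monotone, its sequence of letters is Sturmian of slope $\nu$, that is, a Fibonacci sequence.

Call a finite word *regular* if it occurs in this sequence. The regular words are those with $m_n=\lfloor n\nu+t\rfloor$ for some $t$. There are $N+1$ of them of length $N$, and $00$ is not regular [9].

**Bricks.** Let $a_0=0$ and $b_0=1$, and define $a_k,b_k$ by (1). These words are palindromes. Their lengths $(3,5),(13,21),(55,89),\dots$ are those of the elementary cells of Ref. [6]. The substitution $0\to101$, $1\to10101$ is conjugate to the cube of the Fibonacci substitution, so it preserves regularity. For $k\ge1$ put
$$q_k=|b_k|,\qquad r_k=\tfrac12(|a_k|+|b_k|)-1\ge\tfrac35q_k,\qquad \eta_k=K^{-q_k/3}.$$
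We have $4q_k\le q_{k+1}\le5q_k$. We take $K_0$ so large that $C^{q_k}K^{-q_k/2}\le\eta_k$ for each absolute constant $C$ that arises below.

A *$k$-tiling* is any bi-infinite concatenation of $a_k$ and $b_k$. A *cut* is a site between two bricks.

**Lemma 2.**

*(a) The $r_k$ letters on either side of a cut are the same for all cuts of all $k$-tilings.*

*(b) Every word of length $2r_k+1$ in a $k$-tiling is regular. It determines the type of the brick containing its central bond, and the position of that bond in the brick.*

*(c) Suppose that all words of length $2r_k+2$ in a stretch of $\sigma$ are regular. Apart from $O(q_k)$ bonds at its ends, the stretch is a row of bricks, each flanked by the letters in (a).*

*Proof.* Every 1-tiling continues with $101$ after a cut. So every $(k+1)$-tiling continues with $b_ka_kb_k=a_{k+1}$, followed by further bricks of level $k$. Since $r_{k+1}=|a_{k+1}|+r_k$, induction and reflection give (a).

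By (a), the word of length $2r_k+1$ centred on a bond is a function of the pair (type, position). There are $|a_k|+|b_k|=2r_k+2$ pairs. A Fibonacci sequence is a $k$-tiling and contains $2r_k+2$ different words of this length. The function is therefore a bijection onto the regular words, which proves (b).

In (c), label each bond by the pair obtained from this bijection. Two adjacent labels are determined by a regular word of length $2r_k+2$, so they follow each other as they do somewhere in a Fibonacci sequence. ∎

The *brick ensemble* $\mu_k$ is the stationary $k$-tiling whose bricks are independent, equal to $b_k$ with probability $\nu$ and to $a_k$ otherwise. The substitution preserves the letter frequencies $(1-\nu,\nu)$, so $\mu_k$ is an ensemble. Let $\delta_k$ be its splitting and $\Sigma_k$ its almost sure phonon spectrum. As $\mu_k$ has full support, $\Sigma_k$ contains the spectrum of every $k$-tiling.

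**Energy splitting.** We use the effective potential of Chou and Griffiths [10,11]. There are a constant $p_0$ and a $2\pi$-periodic Lipschitz function $\phi$ such that
$$\Phi(x,x')=\tfrac12(x'-x)^2-K\cos x-e_0-p_0(x'-x-2\pi\nu)+\phi(x)-\phi(x')\ge0,$$
with equality on every bond of a recurrent GS. The splitting of an ensemble is the mean of $\Phi(x_0,x_1)$.

**Lemma 3.** *In an ensemble with splitting $\delta$, the word $\sigma_0\dots\sigma_{N-1}$, $N\ge8$, is irregular with probability at most $K^{3N}\delta$. For all large $k$,*
$$K^{-13q_k}\le\delta_k\le K^{-q_k/2}. \tag{5}$$

*Proof.* If the word is irregular, there are $i,j\in[0,N]$ with $(m_i-i\nu)-(m_j-j\nu)>1$. Choose $t$ strictly between $m_j-j\nu+1$ and $m_i-i\nu$. Choose a GS $y$ occupying the wells $\lfloor n\nu+t\rfloor$ for $0\le n\le N$. Then $z=x-y$ has $z_i>1$ and $z_j<-1$, so $z_nz_{n+1}\le0$ for some $0\le n<N$. Subtracting the two equilibrium equations gives $|z_{l+1}+z_{l-1}|\le(K+2)|z_l|$ for all $l$. Hence $z_n^2+z_{n+1}^2\ge(K+3)^{-2N}$.

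Exchanging the two chains at this bond, as in Aubry's crossing lemma, gives
$$\Phi(x_n,y_{n+1})+\Phi(y_n,x_{n+1})=\Phi(x_n,x_{n+1})+z_nz_{n+1}\le\Phi(x_n,x_{n+1}).$$
The function $s\mapsto\Phi(x_{n-1},s)+\Phi(s,y_{n+1})$ is smooth, because $\phi(s)$ cancels. It is nonnegative, its second derivative is at most $K+2$, and its derivative at $x_n$ is $z_{n+1}$. Its value at $x_n$ is therefore at least $z_{n+1}^2/(2K+4)$. The same argument applies to $s\mapsto\Phi(y_n,s)+\Phi(s,x_{n+2})$, whose derivative at $x_{n+1}$ is $z_n$. Adding the two bounds,
$$\sum_{l=n-1}^{n+1}\Phi(x_l,x_{l+1})\ge\frac{(K+3)^{-2N}}{2K+4}.$$
Markov's inequality and a sum over $n$ prove the first claim.

The word $a_ka_k$ with its two flanks has length at most $4q_k$ and $\mu_k$-probability at least $c/q_k$. It is irregular by Lemma 2(b), since $00$ is irregular. This gives the lower bound in (5). By Lemmas 1 and 2(b), the two ends of each bond of a $k$-tiling are within $\theta^{r_k}$ of those of a GS bond. As $\Phi$ is locally Lipschitz, $\delta_k\le C(K)\theta^{r_k}$, which gives the upper bound. ∎

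## III. Phonon frequency spectrum

Put $w=K+2-\varepsilon-E$ and let $|w|<5$. By (4), the vector $\bigl(\psi_n,\frac12(\psi_{n+1}-\psi_{n-1})\bigr)$ is carried across the bond $n$ by
$$T_n=\begin{pmatrix}1&0\\ \frac{V_{n+1}-E}2&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \frac{V_n-E}2&1\end{pmatrix},\qquad\|T_n\|\le C.$$
Interchanging the two diagonal entries of a matrix reverses the order of products, and it fixes each of these three factors. So the transfer matrix across a palindromic potential has equal diagonal entries.

The potential $V_n$ depends on all the letters, so the transfer matrices of bricks obey (1) only approximately. We first find a nearby exact solution.

**Lemma 4.** *There are matrices $A_k(E),B_k(E)$, $k\ge0$, with determinant one and equal diagonal entries, analytic in $E$ and real for real $E$, such that:*

*(a) $A_{k+1}=B_kA_kB_k$ and $B_{k+1}=B_kA_kB_kA_kB_k$.*

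*(b) For $k\ge1$, the transfer matrix across a brick $a_k$ or $b_k$, flanked as in Lemma 2(a), is within $K^{-q_k/2}$ of $A_k$ or $B_k$, respectively.*

*(c) With $J(\alpha)=\begin{pmatrix}\alpha&1\\ \alpha^2-1&\alpha\end{pmatrix}$, we have*
$$A_0=J\bigl(\tfrac{w-\varepsilon}2\bigr)+O(K^{-2}),\qquad B_0=J\bigl(\tfrac{w+\varepsilon}2\bigr)+O(K^{-2}).$$

*Proof.* Let $\hat X_k$ be the pair of transfer matrices over one period of the periodic states $a_k^\infty$ and $b_k^\infty$. They have equal diagonal entries and norms at most $C^{q_k}$. By Lemma 1, the matrix across any flanked brick is within $C^{q_k}\theta^{r_k}\le\frac12K^{-q_k/2}$ of the corresponding member of $\hat X_k$. In particular, with $\mathcal R(A,B)=(BAB,BABAB)$,
$$\|\hat X_{k+1}-\mathcal R\hat X_k\|\le C^{q_k}\theta^{r_k}.$$

The inverse of $(A',B')=\mathcal R(A,B)$ is $B=A'B'^{-1}A'$, $A=B^{-1}A'B^{-1}$. It is polynomial on $SL_2\times SL_2$, it preserves equality of the diagonal entries, and its Lipschitz constant near $\hat X_{k+1}$ is at most $C^{q_k}$. Since
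$$C^{q_k}\bigl(K^{-q_{k+1}/2}+\theta^{r_k}\bigr)\le\tfrac12K^{-q_k/2},$$
it maps the ball of radius $\frac12K^{-q_{k+1}/2}$ about $\hat X_{k+1}$ into the ball of radius $\frac12K^{-q_k/2}$ about $\hat X_k$. By Montel's theorem, along a subsequence of $n$ the pairs $\mathcal R^{k-n}\hat X_n$ converge for every $k$. Their limits $(A_k,B_k)$ satisfy (a) and (b).

Finally, (3) and direct multiplication give $\hat X_1=\mathcal R\bigl(J(\frac{w-\varepsilon}2),J(\frac{w+\varepsilon}2)\bigr)+O(K^{-2})$. As $q_1=5$, applying $\mathcal R^{-1}$ gives (c). ∎

Let $t_{3k},t_{3k+1},t_{3k+2}$ be the traces of $A_k,B_k,A_kB_k$. They obey the Fibonacci trace map [12,13],
$$t_{i+1}=t_it_{i-1}-t_{i-2},\qquad t_{i-1}^2+t_i^2+t_{i+1}^2-t_{i-1}t_it_{i+1}=4+g^2. \tag{6}$$
Here $2+g^2=\operatorname{tr}(A_kB_kA_k^{-1}B_k^{-1})$ for every $k$. For matrices with equal diagonal entries, $\pm g=A_{12}B_{21}-A_{21}B_{12}$. Lemma 4(c) gives
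$$(t_0,t_1,t_2)=(w-\varepsilon,\,w+\varepsilon,\,w^2-2)+O(K^{-2}),\qquad g=\varepsilon w+O(K^{-2}). \tag{7}$$

By Rouché's theorem, $g$ has exactly one zero in $|w|\le4$. It is real, and we call it $E_*$. It satisfies
$$E_*=K+2+O(1/K).$$
At $E_*$, both $A_0$ and $B_0$ are close to a quarter turn, and their off-diagonal parts are proportional. So *one diagonal conjugation, close to the identity, turns both $A_0(E_*)$ and $B_0(E_*)$ into rotations.* This is the resonance of the random dimer model [14]. The dimer is a pair of particles sharing a well, and the reflection symmetry keeps the resonance exact in spite of the long-range terms in $V_n$.

Next consider the periodic states $a_k^\infty$, $b_k^\infty$ and $(a_kb_k)^\infty$, and the traces of their transfer matrices over one period. Let $d_k(E)$ be the *second smallest* of the three absolute values, and put
$$\Lambda_k(E)=\log\bigl(2+1/d_k(E)\bigr). \tag{8}$$
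By Lemma 4, these traces are within $\eta_k$ of $t_{3k},t_{3k+1},t_{3k+2}$.

**Lemma 5.** *Let $E\in\Sigma_k$. Then $|t_i|\le C$ for $0\le i\le3k+2$. There is a diagonal matrix $D$ with $\|D^{\pm1}\|\le C^{q_k}$ such that $DA_kD^{-1}$ and $DB_kD^{-1}$ have norm at most $C$. If $k$ is large, then $d_k(E)\ge C^{-k}$.*

*Proof.* We adapt Sütő's escape argument [13]. By (7), $t_{-1}=t_0t_1-t_2$ is close to 2. Let $n\ge0$ be the first index with $|t_n|,|t_{n+1}|>3$, if there is one. Then $|t_{n-1}|\le3$. By induction from (6), for all $i\ge n$,
$$|t_i|,|t_{i+1}|>3,\qquad|t_{i-1}|\le\tfrac13|t_it_{i+1}|.$$

Suppose $n\le3k$. Change the signs of $A=A_k$ and $B=B_k$ so that their diagonal entries exceed $3/2$. Then $A_{12}A_{21}>1$, $B_{12}B_{21}>1$, and
$$A_{12}B_{21}+A_{21}B_{12}=\tfrac12\operatorname{tr}A\operatorname{tr}B-\operatorname{tr}(A^{-1}B)>0,$$
because $\operatorname{tr}(A^{-1}B)=\pm t_{3k-1}$. So the four off-diagonal entries have the same sign, which we may take positive after conjugating by $\operatorname{diag}(1,-1)$. Each is at least $C^{-q_k}$. By Lemma 4(b), the true brick matrices then also have positive entries, with diagonal entries above $1.4$. Their products grow exponentially, uniformly over all $k$-tilings. By Johnson's theorem [15], $E\notin\Sigma_k$, a contradiction.

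Thus, for $0\le i\le3k$, either $|t_i|\le3$ or both neighbours of $t_i$ have modulus at most 3. In the second case the invariant in (6) gives $|t_i|\le10$. The recursion then bounds $t_{3k+1}$ and $t_{3k+2}$.

The last three traces and $g$ bound all four products $A_{12}A_{21}$, $B_{12}B_{21}$, $A_{12}B_{21}$, $A_{21}B_{12}$. Hence
$$\max(|A_{12}|,|B_{12}|)\cdot\max(|A_{21}|,|B_{21}|)\le C.$$
If one of these maxima exceeds 1, let $D$ rescale it to 1. Otherwise take $D=1$.

Finally, the trace map $\mathcal T(x,y,z)=(y,z,yz-x)$ permutes the coordinate axes and preserves the norm on them. Its inverse is Lipschitz on bounded sets. By (7), $(t_0,t_1,t_2)$ is at distance at least $c/K$ from the axes. So $(t_{3k},t_{3k+1},t_{3k+2})$ is at distance at least $C^{-k}/K$ from them. This distance is comparable to the second smallest modulus of a coordinate, and $\eta_k$ is negligible beside it for large $k$. ∎

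So $\Lambda_k\le Ck$ on $\Sigma_k$. The next lemma shows that large values of $\Lambda_k$ are rare, but do occur.

**Lemma 6.** *For large $k$:*

*(a) In the ensemble $\mu_k$, $\mathcal N\{E:\Lambda_k(E)>t\}\le C/t$ for all $t>0$.*

*(b) There is an $E_D\in\Sigma_k$, independent of $k$, with $|E_D-E_*|>1$ and $\Lambda_k(E_D)\ge ck$.*

*Proof.* (a) It suffices to show $\mathcal N\{d_k<d\}\le C/\log(1/d)$ for small $d$. By Lemma 5 we may assume $d\ge\eta_k$. The three traces defining $d_k$ are polynomials in $E$ of degree at most $2q_k$. So the set $\{d_k<d\}$ consists of at most $Cq_k$ intervals. Let $I$ be one of them.

For $E\in I$, (6) shows that $(t_{3k},t_{3k+1},t_{3k+2})$ is within $Cd$ of an axis point whose nonzero coordinate has modulus in $[2,3]$. In particular the matrix $D$ of Lemma 5 exists. Such an axis point is realized by a pair of real matrices that are each diagonal or antidiagonal. Every product of these has trace in $Z=\{0\}\cup\{|t|\ge2\}$.

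The span of $1,A,B,AB$ is closed under multiplication by $A$ and $B$, with coefficients polynomial in the three traces. So the trace of a product of $m$ factors is a polynomial in these traces, with gradient at most $C^m$ on our bounded set. Together with Lemma 4(b), applied after conjugation by $D$, this shows that the true trace across $m$ bricks is within $C^md$ of $Z$. Take $m=\lfloor c\log(1/d)\rfloor$, so that $C^md<1/2$.

This trace is the discriminant of the ring made by identifying the two end sites and averaging their potentials. It avoids $\pm1$ on $I$, so $I$ contains no complete band. The ring thus has at most two eigenvalues in $I$. Breaking the chain into such rings is a perturbation of bounded rank per ring. Hence $\mathcal N(I)\le C/(mq_k)$, and we sum over $I$.

(b) We use the standard description of $\mathcal T$ on the surface $g=0$ [16]. Through the map
$$(\alpha,\beta)\mapsto(2\cos\alpha,\,2\cos\beta,\,2\cos(\alpha+\beta))$$
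it is a factor of $(\alpha,\beta)\mapsto(\beta,\alpha+\beta)$. The points $(t,0,0)$ are fixed by $\mathcal T^6$. For $t$ near 2 they are hyperbolic within the level surfaces of the invariant, which are regular there. By the stable manifold theorem with a parameter, their local stable curves form a $C^1$ surface $W$.

The point $(2,0,0)$ corresponds to $(0,\pi/2)$, whose stable line has direction $(1,-\nu)$. As $K\to\infty$, the curve (7) tends to the image of the diagonal $\alpha=\beta$, with $w=2\cos\alpha$. The diagonal crosses the stable line transversally at $\alpha=\pi\nu/2$, where $w=1.12\ldots$. So a fixed iterate of the limiting curve crosses $W$ transversally, and for $K\ge K_0$ the same iterate of (7) still meets $W$. This defines $E_D$.

Its orbit approaches the axes exponentially, so $d_k(E_D)\le Ce^{-ck}$. One of the three periodic states then has trace in $(-2,2)$ at $E_D$, so $E_D\in\Sigma_k$. ∎

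## IV. Phonon localization

We measure localization by the exponential falloff of the tails, as in Ref. [6]. For an infinite chain this is given by the Lyapunov exponent
$$\gamma(E)=\lim_{n\to\infty}\frac1n\,\mathbb E\log\|T_{n-1}\cdots T_0\|,\qquad\ell(E)=\frac1{\gamma(E)}.$$

**Theorem 1 (random bricks).** *Fix $K\ge K_0$ and $0<\rho\le1$, and let $\Sigma_k'=\{E\in\Sigma_k:|E-E_*|\ge\rho\}$. The following hold in the ensemble $\mu_k$ for all large $k$, with constants that depend on $K$ and $\rho$ but not on $k$ or $E$.*

*(a) Almost surely the spectrum in $\Sigma_k'$ is pure point, with exponentially decaying modes. For every $E\in\Sigma_k'$,*
$$\ell(E)\asymp q_k\Lambda_k(E)\asymp\Lambda_k(E)\log(1/\delta_k). \tag{9}$$

*(b) $\displaystyle\sup_{E\in\Sigma_k'}\ell(E)\asymp\log(1/\delta_k)\,\log\log(1/\delta_k)$.*

*(c) For every $\alpha>0$ there is $C_\alpha=C_\alpha(K)$ such that, for large $k$, all modes except a fraction $\alpha$ satisfy*
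$$C_\alpha^{-1}\log(1/\delta_k)\le\ell\le C_\alpha\log(1/\delta_k).$$

**Theorem 2 (arbitrary ensembles).** *Let $K\ge K_0$ and $0<\delta\le\delta_0(K)$. Every ensemble with splitting at most $\delta$ has the following properties, with an absolute constant $C$.*

*(a) All modes except a fraction $\delta^{1/2}$ have $\ell\ge\dfrac{\log(1/\delta)}{C\log K}$.*

*(b) On the spectrum, $\gamma(E)\le C|E-E_*|+\delta^{1/400}$. A positive fraction of the modes has $|E-E_*|\le\delta^{1/400}$, and hence $\ell\ge c\,\delta^{-1/400}$.*

### A. Products of two matrices

When two of the three traces vanish, the matrices preserve a pair of lines and the Lyapunov exponent is zero. This is Kifer's example [17]. Near it the logarithm of the slope of a vector performs a random walk, reflected at a distance $\log(1/d)$. That mechanism is known to give an inverse logarithm at balanced critical points [18,19]. We need a version that is uniform in the matrices and holds after a short time.

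**Proposition 7.** *Let $A,B\in SL_2(\mathbb R)$ have norm at most $R$, and let $\operatorname{tr}(ABA^{-1}B^{-1})\ge2+g_0^2$ with $g_0>0$. Let $d>0$ be the second smallest of $|\operatorname{tr}A|,|\operatorname{tr}B|,|\operatorname{tr}AB|$, and put $\Lambda=\log(2+1/d)$. Let $P_m$ be a product of $m$ independent factors, equal to $B$ with probability $\nu$ and to $A$ otherwise. Then*
$$\mathbb E\log\|P_mv\|\asymp m/\Lambda$$
*for all $m\ge C\Lambda^2$ and all unit vectors $v$. The constants depend only on $R$ and $g_0$.*

*Proof.* In this proof constants may depend on $R$ and $g_0$. A small threshold $d_0$ will be fixed by the second case.

*Case $d\ge d_0$.* The upper bound is trivial. The commutator is hyperbolic, so the group generated by $A,B$ is noncompact and fixes no line. A finite invariant set of lines would have to be the pair of eigenlines of the commutator. Two of $A,B,AB$ would then swap these lines and have trace zero, contrary to $d>0$.

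By Furstenberg's theorem, $m^{-1}\mathbb E\log\|P_mv\|$ therefore has a positive limit, and the convergence is uniform in $v$ [20]. The sequence $e_m=\inf_v\mathbb E\log\|P_mv\|$ is superadditive, and each $e_m$ is continuous in $(A,B)$. Compactness gives $e_m\ge cm-C$, which suffices.

*Case $d<d_0$: normal form.* Put $L=\log(1/d)$. Two of $A,B,AB$ have small trace. By the invariant in (6), the third, $F$, has $(\operatorname{tr}F)^2\ge4+g_0^2/2$. After a bounded conjugation, $F=\operatorname{diag}(\lambda,1/\lambda)$ with $|\lambda|\ge1+c$. Such a conjugation changes $\log\|P_mv\|$ by $O(1)$, which is harmless.

Let $G\in\{A,B\}$ have small trace. The two small traces are $\operatorname{tr}G$ and $\operatorname{tr}(GF^{\pm1})$. Solving for the diagonal entries of $G$ gives
$$\max(|G_{11}|,|G_{22}|)\asymp d,\qquad|G_{12}|\asymp|G_{21}|\asymp1. \tag{10}$$
Keep $F$ and replace $G$ by a nearby antidiagonal matrix of determinant one. This replaces $A,B$ by matrices $A^\circ,B^\circ$, within $Cd$ of them, that are each diagonal or antidiagonal.

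Use the coordinate $s=\log|v_1/v_2|$, so that
$$\log\|v\|=\tfrac12\log|v_1v_2|+\tfrac12\log(2\cosh s). \tag{11}$$
The matrix $F$ acts as $s\mapsto s+h$, with $h=2\log|\lambda|$. The matrices $A^\circ,B^\circ$ preserve $|v_1v_2|$ and act as $s\mapsto\pm(s+\xi)$, with $\xi=\xi_A$ or $\xi_B$. At least one has the minus sign, so a bounded shift of the origin of $s$ makes $\mathbb E\xi=0$. Since $|\xi_A|+|\xi_B|\ge h$, the two values have opposite signs and moduli $\asymp1$. Write
$$\mathcal D\chi(s)=\mathbb E\chi(s+\xi)-\chi(s).$$
This is nonnegative for convex $\chi$.

*Upper bound.* Let $\chi(s)=s^2/L+L/4$ for $|s|\le L/2$, and $\chi(s)=|s|$ otherwise. Then $\mathcal D\chi\le C/L$. Put $f(v)=\frac12\log|v_1v_2|+\frac12\chi(s)$, extended to the axes by continuity. The difference $f(v)-\log\|v\|$ depends only on the line through $v$. It is bounded by $L$ and has Lipschitz constant at most $Ce^{L/2}$. Hence
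$$\mathbb Ef(P_1v)-f(v)\le C/L+Cde^{L/2}\le C/L.$$
Summing, $\mathbb E\log\|P_mv\|\le Cm/L+2L$, as required.

*Lower bound.* Let $\Pi$ be the average, over $0\le j<m$, of the law of the line through $P_jv$. Put $J=\int\cosh^{-2}s\,d\Pi$. By (11) and $\mathcal D\log\cosh s\ge c\cosh^{-2}s$,
$$\mathbb E\log\|P_mv\|\ge m(cJ-Cd). \tag{12}$$
It remains to prove $J\ge c/L$. The measure $\Pi$ is almost stationary. For a bounded function $f$ of the line, a set of lines $Z$, and a product $Q$ of $n$ factors $A,B$,
$$\Bigl|\int[\mathbb Ef(P_1v)-f(v)]\,d\Pi\Bigr|\le\frac{\operatorname{osc}f}m,\qquad\Pi(Z)\le C^n\,\Pi(QZ)+\frac nm. \tag{13}$$

Let $M$ be a large constant, chosen before $d_0$. Put $L'=L-M$, $c_1=\frac12\min(|\xi_A|,|\xi_B|)$, and
$$p=\sup_{0\le a\le L'}\Pi\{a\le|s|\le a+c_1\}.$$
Until $M$ is fixed, constants do not depend on it. For $0\le a\le L'$, apply the first part of (13) to
$$f=\min(|s|,a)=|s|-(|s|-a)_+.$$
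We have $\mathcal D|s|\le C\cosh^{-2}s$. Also $\mathcal D(|s|-a)_+$ is nonnegative, and is at least $c$ when $a\le|s|\le a+c_1$. Replacing $A^\circ,B^\circ$ by $A,B$ changes the value of $f$ at the image by at most $Ce^{|s|-L}$ if $|s|\le a+C_1$, for a suitable constant $C_1$. It changes nothing if $|s|>a+C_1$, because both images then have $|s|\ge a$. Therefore
$$p\le CJ+CL/m+Ce^{-M}\bigl(p+\Pi\{L'\le|s|\le L'+C_1\}\bigr).$$
A bounded power of $F$ maps the part $s<0$ of the last set into $\{L'-C\le|s|\le L'\}$. For the part $s>0$, apply $G$ first. By (13), the last set has measure at most $C(p+1/m)$. Fixing $M$ large, we obtain
$$p\le C(J+L/m). \tag{14}$$

We claim that every line with $|s|\ge L'$ is mapped into $\{|s|\le L'\}$ by a product of bounded length. Use the slopes $z=v_2/v_1$ and $z'=v_1/v_2$. The matrix $G$ acts by
$$z\mapsto z'=\frac{G_{11}+G_{12}z}{G_{21}+G_{22}z},\qquad z'\mapsto z=\frac{G_{22}+G_{21}z'}{G_{12}+G_{11}z'}.$$
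After applying $G$ if necessary, $|z|\le Cd$. A bounded power of $F$ then makes $|z|/d$ smaller than any prescribed constant. Fix a small $\vartheta>0$.

- If $|G_{11}|\ge\vartheta d$, arrange $|G_{12}z|\le\vartheta d/2$. One application of $G$ gives $|z'|\asymp d$.
- If $|G_{11}|<\vartheta d$, then $|G_{22}|\asymp d$ by (10). Arrange $|z|\le\vartheta d$. Three applications of $G$ give in turn $|z'|\le C\vartheta d$, then $|z|\asymp d$, then $|z'|\asymp d$.

In both cases $s=-L+O(1)$, and a further bounded power of $F$ proves the claim.

By the claim, (13) and (14),
$$1\le C\,\Pi\{|s|\le L'\}+C/m\le CL\,(J+L/m)+C/m.$$
If $m/L^2$ exceeds a large constant, this gives $J\ge c/L$. With (12), the proof is complete. ∎

### B. Random bricks: proof of Theorem 1

Constants may now depend on $K$ and $\rho$, except those raised to the power $q_k$, which remain absolute. Let $\tau_j\in\{0,1\}$ be the independent brick types, and let $M_j(\tau)$ be the transfer matrix across the $j$th brick. It depends weakly on later bricks. We remove this dependence by the usual holonomy construction [21,7].

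Let $\tau^{(n)}$ be $\tau$ with all $\tau_j$, $j>n$, replaced by 1. Define
$$U_n=\lim_{i\to\infty}\bigl[M_n\cdots M_{-i}\bigr](\tau^{(n)})\;\bigl[M_n\cdots M_{-i}\bigr](\tau)^{-1}.$$
The two tilings agree up to $r_k$ bonds beyond the end of the $n$th brick. By Lemma 1, their one-bond matrices at distance $l$ before this end differ by at most $C\theta^{r_k+l}$. Including that bond changes the expression above by at most $C^{l+1}\theta^{r_k+l}$, with $C$ absolute. So the limit exists, and $\|U_n-1\|\le C\theta^{r_k}$.

For $E\in\Sigma_k'$ take $D$ from Lemma 5, and put
$$\tilde M_n=DU_nM_nU_{n-1}^{-1}D^{-1}.$$
This is a stationary sequence, and $\tilde M_n$ depends only on $\tau_j$ with $j\le n$. It is within $\eta_k$ of $DA_kD^{-1}$ or $DB_kD^{-1}$, according to $\tau_n$. Its Lyapunov exponent is $\bar q\gamma(E)$, where $\bar q\asymp q_k$ is the mean brick length. Write $X_n(v)=\log\|\tilde M_n\cdots\tilde M_1v\|$, and let $\mathbb E_0$ denote expectation given the past $(\tau_j)_{j\le0}$.

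On $\Sigma_k'$ we have $|g|\ge g_0(K,\rho)>0$. So Proposition 7 applies to the pair $DA_kD^{-1},DB_kD^{-1}$, and by Lemma 5 its $\Lambda$ is comparable to $\Lambda_k(E)\le Ck$. Take $m=\lceil C_2\Lambda_k^2\rceil$ with $C_2$ large. Replacing the ideal matrices by the $\tilde M_j$ changes the logarithm by at most $C^m\eta_k$. This tends to zero, because $m\le Ck^2$ while $q_k\ge4^k$. Hence, for every past and every unit vector $v$,
$$\mathbb E_0X_m(v)\asymp m/\Lambda_k,\qquad\mathbb E_0X_m(v)\ge2. \tag{15}$$
Iterating over blocks gives $\mathbb EX_{jm}(v)\asymp jm/\Lambda_k$. For any matrix, the logarithm of its norm exceeds the average over unit $v$ of the logarithm of the length of the image by at most $\log2$. Thus $\bar q\gamma\asymp1/\Lambda_k$. With (5), this proves (9).

For pure point spectrum we use Theorem 2.12 of Ref. [7]. It concerns a Hölder potential over a subshift of finite type, with an ergodic measure of bounded distortion. Suppose that, on a set of energies, $\gamma$ is bounded below by a positive constant and, for every $\epsilon>0$,
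$$\Pr\Bigl\{\Bigl|\tfrac1n\log\|T_{n-1}\cdots T_0\|-\gamma(E)\Bigr|>\epsilon\Bigr\}\le Ce^{-cn} \tag{16}$$
uniformly in $E$. The theorem states that the spectrum in this set is then almost surely pure point, with exponentially decaying eigenfunctions. In our case the pairs (type, position) form a finite irreducible aperiodic Markov chain, which has bounded distortion. The potential is Hölder by Lemma 1.

It remains to check (16), and here constants may also depend on $k$. By continuity, $\Sigma_k'$ is covered by finitely many closed intervals, on each of which $\mathbb E_0X_m(v)\ge1$ with $D$ and $m$ fixed. So $\gamma\ge c$ on them. By Azuma's inequality, $X_n(v)\ge cn$ except with conditional probability $Ce^{-cn}$.

For orthonormal $v,v'$, the sine of the angle between their images at time $j$ is $e^{-X_j(v)-X_j(v')}$. Its conditional mean is thus exponentially small. The next increment of $X$ is a Lipschitz function of the direction, so $\mathbb E_0|X_n(v)-X_n(v')|\le C$ for all $n$. Consequently
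$$\mathbb E_0X_n(v)=\mathbb E_0\log\|\tilde M_n\cdots\tilde M_1\|+O(1).$$
Changing the past multiplies $M_n\cdots M_1$ on the right by a bounded matrix, by the estimate used for $U_n$ with the direction of the chain reversed. So the right side equals $\mathbb E\log\|\tilde M_n\cdots\tilde M_1\|+O(1)$. This sequence is therefore additive up to a bounded error, and
$$\mathbb E_0X_n(v)=n\bar q\gamma+O(1)$$
uniformly in the past, in $v$ and in $E$. Azuma's inequality, applied to blocks of a large fixed length, gives exponential large deviation bounds for $X_n(v)$ and $X_n(v')$, and hence for the norm. The number of bricks among $n$ sites obeys such bounds too. This gives (16) and proves (a).

Part (b) follows from (9), Lemma 5 and Lemma 6(b), since $k\asymp\log\log(1/\delta_k)$. For (c), the Craig–Simon theorem [22] gives $\mathcal N([E_*-\rho,E_*+\rho])\le C/\log(1/\rho)$ for small $\rho$, with $C$ absolute. Choose $\rho$ to make this less than $\alpha/2$. Then use (9), Lemma 6(a) and $\Lambda_k\ge\log2$. ∎

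### C. Arbitrary ensembles: proof of Theorem 2

Constants are again absolute. Let $k$ be the largest level with $K^{20q_k}\delta\le1$. Write $q=q_k$ and $\zeta=K^{-q/2}$. Since $q_{k+1}\le5q$,
$$q>\frac{\log(1/\delta)}{100\log K},\qquad\delta^{1/40}\le\zeta\le\delta^{1/200}.$$
Call a bond *bad* if the word of length $2r_k+2$ starting there is irregular. By Lemma 3, the density $p$ of bad bonds satisfies
$$p\le K^{6q}\delta\le\min(\delta^{7/10},K^{-14q}).$$
By Lemma 2(c), the chain consists of rows of flanked bricks, apart from $O(q)$ sites for each bad bond.

(a) Let $f(E)=\min\{1,\operatorname{dist}(E,\Sigma_k)/\zeta\}$. In a long piece of the chain, cut out each row and close it into a ring, with the potential of the corresponding periodic $k$-tiling. All eigenvalues of these rings lie in $\Sigma_k$. By Lemma 1, the operator changes by $O(1)$ in trace norm for each row. By Lidskii's inequality, $\operatorname{tr}f(H)$ then changes by $O(1/\zeta)$ for each row. Each leftover site contributes at most 1. Hence
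$$\mathcal N\{\operatorname{dist}(E,\Sigma_k)\ge\zeta\}\le\int f\,d\mathcal N\le Cqp/\zeta\le\delta^{1/2}.$$

Now let $E$ be within $\zeta$ of some $E'\in\Sigma_k$. Moving from $E'$ to $E$ changes a brick matrix by at most $C^q\zeta$. So, after conjugation by the matrix $D$ of Lemma 5 at $E'$, every brick matrix at $E$ has norm at most $C$. The leftover sites and the conjugations add at most $Cq$ to the logarithm of the norm for each bad bond. Thus $\gamma(E)\le C/q+Cqp\le C/q$, which proves (a).

(b) Use the basis in which $A_0(E_*)$ and $B_0(E_*)$ are rotations. In it, $A_0(E)$ and $B_0(E)$ have norm at most $1+C|E-E_*|$. By Lemma 4, the matrix across a brick of $l$ bonds has norm at most $(1+C|E-E_*|)^l+C\zeta$. Therefore
$$\gamma(E)\le C|E-E_*|+C\zeta+Cqp\le C|E-E_*|+\delta^{1/400}.$$

Since $pq/\zeta\ll1$, the chain almost surely contains a row of $n=\lfloor1/\zeta\rfloor$ bricks. At $E_*$, each of their matrices is within $C\zeta$ of a rotation. So there is a solution $\psi$ of (4) whose transfer vector has length $\asymp1$ at every cut of the row, and at most $C^q$ between cuts. Multiply it by a tent function $\chi$ of height one supported on the row. Then
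$$\|\chi\psi\|^2\ge cn,\qquad\|(H-E_*)\chi\psi\|^2\le C^q/n.$$
So the spectrum comes within $C^q/n\le\eta_k\le\delta^{1/300}$ of $E_*$. The almost sure spectrum is the support of $\mathcal N$, and (b) follows. ∎

## V. Discussion and conclusions

For strong pinning, the brick size sets the scale of phonon localization. Reference [6] observed this for the most strongly localized modes. Theorem 1 shows that it holds for most modes, at low as well as high frequencies. The energy of a CES thus enters only through a logarithm: squaring the splitting changes the typical localization length by a bounded factor. By Theorem 2(a), no other arrangement of the particles with the same splitting improves on random bricks by more than a constant factor.

There are two departures from this picture. At frequencies where the trace map approaches its six-cycles on the coordinate axes, the localization length gains a factor as large as $\log\log(1/\delta)$. Near $E_*$ it exceeds a power of $1/\delta$ in every ensemble. So a bound of the order of the brick size cannot hold over the whole spectrum.

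Theorem 2 also applies to thermal ensembles of metastable states. The entropy per particle is at most $\log2$. So an ensemble whose free energy at temperature $T$ does not exceed $e_0$ has $\delta\le T\log2$, and most of its modes have $\ell\ge c\log(1/T)/\log K$. We have not proved the matching upper bound for these ensembles.

The constant $K_0$ has not been evaluated, and the proofs do not reach the value $K=2$ used in Ref. [6]. Inside the window around $E_*$ we have only a lower bound on $\ell$. The exact power of $\delta$ at the resonance remains open.

## References

[1] S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).

[2] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).

[3] O. V. Zhirov, G. Casati and D. L. Shepelyansky, Phys. Rev. E **65**, 026220 (2002).

[4] J. A. Ketoja and I. I. Satija, Physica D **104**, 239 (1997).

[5] P. Tong, B. Li and B. Hu, Phys. Rev. B **59**, 8639 (1999).

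[6] O. V. Zhirov, G. Casati and D. L. Shepelyansky, arXiv:cond-mat/0501188.

[7] A. Avila, D. Damanik and Z. Zhang, *Schrödinger operators with potentials generated by hyperbolic transformations: II. Large deviations and Anderson localization*, arXiv:2402.00215.

[8] L. Pastur and M. Shamis, arXiv:2612.35773.

[9] M. Lothaire, *Algebraic Combinatorics on Words* (Cambridge University Press, 2002), Ch. 2.

[10] W. Chou and R. B. Griffiths, Phys. Rev. B **34**, 6219 (1986).

[11] E. Garibaldi and P. Thieullen, Nonlinearity **24**, 563 (2011).

[12] M. Kohmoto, L. P. Kadanoff and C. Tang, Phys. Rev. Lett. **50**, 1870 (1983).

[13] A. Sütő, Commun. Math. Phys. **111**, 409 (1987).

[14] D. H. Dunlap, H.-L. Wu and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990).

[15] R. Johnson, J. Differential Equations **61**, 54 (1986).

[16] D. Damanik and A. Gorodetski, Nonlinearity **22**, 123 (2009).

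[17] Y. Kifer, Z. Wahrsch. Verw. Gebiete **61**, 83 (1982).

[18] G. Giacomin and R. L. Greenblatt, arXiv:2105.00018.

[19] J. De Moor, C. Sadel and H. Schulz-Baldes, arXiv:2411.11063.

[20] P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985), Part A, Chs. II and III.

[21] C. Bonatti, X. Gómez-Mont and M. Viana, Ann. Inst. H. Poincaré C **20**, 579 (2003).

[22] W. Craig and B. Simon, Commun. Math. Phys. **90**, 207 (1983).
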